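\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\GLn}{\mathrm{GL}_n(\bbF_2)}
\newcommand{\additive}{\mathsf{L}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\T}{^{\!\top}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A $14n/3$ lower bound for the CNOT-complexity of explicit linear reversible operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The CNOT-complexity of an invertible binary matrix is the length of a shortest circuit of CNOT gates that implements it. Almost all $n\times n$ matrices have complexity of order $n^2/\log n$, but the best lower bound known for an explicit family is $4n-o(n)$, due to J\o rgensen and to Gong and Yu. We raise this to $14n/3-o(n)$. The bound holds for arbitrary XOR circuits. It applies to every matrix $I+R$ such that $R$ has rank $o(n)$ and the left and right kernels of $R$ have superlogarithmic minimum distance. The proof connects each output of a circuit to the corresponding input and carries out gate elimination on both sides of the resulting Tanner graph. We also give an explicit matrix of order $272$ that needs more CNOT gates than the cyclic permutation of the same order. The previous explicit example had order $17167$.
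\end{abstract}

\maketitle

\section{Introduction}
A CNOT gate replaces one coordinate of a vector in $\bbF_2^n$ by its sum with another coordinate. Every $A\in\GLn$ is a composition of such gates, and the length $d(A)$ of a shortest composition is the \emph{CNOT-complexity} of $A$. Equivalently, $d(A)$ counts the row additions needed to reduce $A$ to the identity. Subcircuits made of CNOT gates are common in quantum computing, where $d(A)$ is the limit on how far they can be shortened with gates of the same kind.

The largest value of $d$ on $\GLn$ has order $n^2/\log n$, by a theorem of Patel, Markov, and Hayes \cite{PMH}. Their lower bound comes from counting, and it is an open problem to exhibit matrices of superlinear complexity \cite{Gowers}. A permutation matrix with a single cycle has complexity exactly $3(n-1)$ \cite{BFJ}, which is the maximum for $n\le7$ \cite{Bataille,CJPP}.

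The first explicit families to exceed this value were found by J\o rgensen \cite{Jorgensen} and, independently, by Gong and Yu \cite{GY}. Both papers prove the bound $4n-o(n)$, which to our knowledge has not been improved. They start from Sergeev's bound $5n-o(n)$ for the additive complexity of an explicit matrix of low rank \cite{Sergeev}. They then add a permutation matrix to raise the rank, and give up $n$ gates in doing so. J\o rgensen also obtains a single matrix, of order $n=17167$, with $d(A)>3(n-1)$.

Here we construct, for all large $n$, an explicit matrix $A_n\in\GLn$ with
\[
  d(A_n)\ \ge\ \tfrac{14}{3}\,n-o(n).
\]
The same bound holds for the matrices of \cite{Jorgensen,GY}. In addition, we lower the order of the single example to $272$, with a proof that can be checked by hand.

The idea of using a matrix of low rank built from a BCH code is Sergeev's, and the idea of adding a permutation matrix to it comes from \cite{Jorgensen,GY}. What is new is the analysis. If $A+I$ has small rank, then feeding the outputs of a circuit for $A$ back into its inputs gives a sparse square linear system whose left and right kernels both have dimension $n-o(n)$. We apply gate elimination, in the tradition of \cite{Schnorr}, to both kernels. Each dimension accounts for two gates, which recovers $4n$. The feedback connections force the two kernels to interact, and we show that this interaction costs a further $2n/3$ gates.

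\section{Background on additive complexity}
All our lower bounds are proved in a model that does not require reversibility.

\begin{defn}
An \emph{additive circuit} with inputs $x_1,\dots,x_n$ is a list of \emph{gates}, each of which is the sum of two \emph{operands} chosen among the inputs and the earlier gates. The circuit \emph{computes} $A\in\bbF_2^{m\times n}$ if each of the linear forms $(Ax)_i$ is the value of an input or a gate, called the $i$-th \emph{output}. The \emph{additive complexity} $\additive(A)$ is the least number of gates in such a circuit.
\end{defn}

A CNOT gate forms one new sum, so $d(A)\ge\additive(A)$ for all $A\in\GLn$. We use two published results. The first is the transposition principle, and the second is the Moore bound for irregular graphs.

\begin{lem}[see \cite{JS}]\label{lem:transpose}
If $B\in\bbF_2^{a\times m}$ has no zero row and no zero column, then $\additive(B\T)=\additive(B)+a-m$.
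\end{lem}

\begin{lem}[\cite{AHL}]\label{lem:moore}
A graph with average degree $k\ge2$ and girth at least $2\ell$ has at least $2\sum_{i=0}^{\ell-1}(k-1)^i$ vertices.
\end{lem}

In particular, a graph with $N$ vertices and average degree at least $3$ has a cycle of length $O(\log N)$.

\section{From circuits to Tanner graphs}
We describe a sparse linear system by its Tanner graph \cite{Tanner}, in which we allow parallel edges. Degrees and neighbours are counted with multiplicity.

\begin{defn}
A \emph{Tanner graph} $H$ is a finite bipartite multigraph whose two vertex classes are called \emph{variables} and \emph{checks}. Its matrix $M$ has a row for each check and a column for each variable, and each entry is the number of edges between the two, modulo $2$. Put $K=\ker M$ and $K^*=\ker M\T$. The elements of $K$ and of $K^*$ are the \emph{words} of $H$. We write $\delta(H)$ for the least Hamming weight of a nonzero word, and
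\[
  r(H)=\dim K+\dim K^*.
\]
For a vertex $u$, let $\varphi_u$ be the linear form on $K\oplus K^*$ that reads the coordinate $u$. The vertex is \emph{live} if $\varphi_u\ne0$, and \emph{dead} otherwise. The \emph{rank} of a set of vertices is the dimension of the span of their forms, and the set is \emph{free} if these forms are linearly independent. Finally, $\rho(H)$ is the least rank of a vertex cover of $H$.
\end{defn}

By rank--nullity,
\begin{equation}\label{eq:index}
  \dim K-\dim K^*=\#\text{variables}-\#\text{checks},
\end{equation}
and by the definition of a word, every vertex $u$ satisfies
\begin{equation}\label{eq:sum}
  \sum_{v\text{ a neighbour of }u}\varphi_v=0 .
\end{equation}
Exchanging the roles of variables and checks changes none of $\delta$, $r$ and $\rho$. Every statement below therefore has a \emph{dual}, which we use without separate proof.

The number of gates will be measured as follows. Let $\chi(H)$ be the number of edges minus the number of vertices, and put
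\[
  e(H)=\chi(H)+\#\{\text{components of $H$ that are trees}\}.
\]
Thus $e(H)$ is the maximum of $\chi$ over all subgraphs, including the empty one. It does not increase when vertices or edges are deleted, or when an edge is contracted. The next lemma lets us control the number of trees.

\begin{lem}\label{lem:trees}
A component of $H$ that contains a live vertex has at least $\delta(H)$ vertices. A tree component in which every variable has degree at least $2$ contains a live vertex.
\end{lem}
\begin{proof}
The restriction of a word to a component is a word, which gives the first claim. A tree as in the second claim has more checks than variables, so it supports a nonzero element of $K^*$.
\end{proof}

\begin{prop}\label{prop:close}
Let $A\in\bbF_2^{n\times n}$ and $m=\rank(A+I)$. Suppose that every nonzero vector in $\ker(A+I)$ or $\ker(A+I)\T$ has weight at least $k$. If $A$ has an additive circuit with $s$ gates, then there is a Tanner graph $H$ with $2(n+s)$ vertices and $3s+2n$ edges such that
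\[
  r(H)=2(n-m),\qquad \rho(H)\ge n-2m,\qquad \delta(H)\ge k,\qquad e(H)\le s+\frac{2(n+s)}{k}.
\]
\end{prop}
\begin{proof}
Take the inputs and the gates as variables. For each gate, add a check joined to the gate and to its two operands. For each $i$, add a \emph{closing check} joined to the $i$-th input and to the $i$-th output. Then $\chi(H)=s$.

Restriction to the inputs is an isomorphism from $K$ to $\ker(A+I)$, so $K$ and $K^*$ both have dimension $n-m$ by \eqref{eq:index}. Let $\lambda\in K^*$, and let $\mu$ be its restriction to the closing checks. If $\xi$ lists the values of the circuit on an input $x$, then $0=\lambda\T M\xi=\mu\T(A+I)x$. Hence $\mu\in\ker(A+I)\T$. If $\mu=0$, then $\lambda=0$, since otherwise the last gate whose check is in the support of $\lambda$ would meet that support exactly once. So $\lambda\mapsto\mu$ is an isomorphism from $K^*$ to $\ker(A+I)\T$. This gives the claims about $r$ and $\delta$.

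The $2n$ inputs and closing checks together have rank $2n-2m$. They are joined in pairs by $n$ disjoint edges, so a vertex cover contains at least $n$ of them and has rank at least $n-2m$. Finally, every check has degree at least $2$. By the dual of Lemma~\ref{lem:trees}, each tree component has at least $k$ vertices.
\end{proof}

We now describe three ways of making a Tanner graph smaller. The first corresponds to setting a value in the circuit to zero, or dually to dropping a redundant equation.

\begin{lem}\label{lem:delete}
Let $S$ be a free set of vertices. The words of $H-S$ are the words of $H$ that vanish on $S$, with the coordinates in $S$ omitted. In particular, dead vertices stay dead, and
\[
  r(H-S)=r(H)-|S|,\qquad \rho(H-S)\ge\rho(H)-|S|,\qquad \delta(H-S)\ge\delta(H).
\]
\end{lem}
\begin{proof}
By induction and duality, we may assume that $S$ consists of one live variable $v$. Deleting $v$ replaces $K$ by its hyperplane $x_v=0$. It can only enlarge $K^*$, and \eqref{eq:index} shows that $\dim K^*$ does not change. Adding $v$ to a vertex cover of $H-v$ gives a vertex cover of $H$ whose rank is larger by one.
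\end{proof}

The second operation uses short equations to eliminate variables.

\begin{lem}\label{lem:pivot}
Let $P$ be a set of checks of degree $1$ or $2$. Suppose that each $c\in P$ is joined by a single edge to a variable $a(c)$ that is adjacent to no other check of $P$. Let $b(c)$ be the other neighbour of $c$, if there is one. Form $H'$ by deleting each $c\in P$ and each $a(c)$, and moving the other edges of $a(c)$ to $b(c)$; if $c$ has degree $1$, these edges are deleted instead.

Then restriction identifies the words of $H$ with those of $H'$, and $e(H')\le e(H)$ and $\rho(H')\ge\rho(H)$. If all live vertices of $H$ have degree at most $\Delta$, then $\delta(H')\ge\delta(H)/(\Delta+1)$.
\end{lem}
\begin{proof}
The graph $H'$ arises by deletions and contractions, so $e(H')\le e(H)$. A word of $H'$ extends to a unique word of $H$. For $x\in K$, the extension has $x_{a(c)}=x_{b(c)}$, or $x_{a(c)}=0$ if $c$ has degree $1$. For $\lambda\in K^*$, the value $\lambda_c$ is the sum of $\lambda$ over the other neighbours of $a(c)$. Every word of $H$ arises in this way. Each vertex in the support of the original word is live and accounts for at most $\Delta$ new nonzero coordinates, which gives the bound on $\delta$.

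Let $Z'$ be a vertex cover of $H'$, and let $Z$ consist of all vertices of $H$ whose forms lie in the span of the forms of $Z'$. The two sets have the same rank, so it remains to show that $Z$ covers the edges at $c$ and at $a(c)$ for each $c\in P$. If $a(c)\in Z$, then $b(c)\in Z$ when it exists, and these edges are covered. Otherwise $b(c)$ exists and lies outside $Z$. All neighbours of $a(c)$ other than $c$ are adjacent to $b(c)$ in $H'$, so they lie in $Z'$. Then $c\in Z$ by \eqref{eq:sum}, and the edges are again covered.
\end{proof}

The third operation removes an edge that neither kernel uses.

\begin{lem}\label{lem:dead}
Suppose that an edge joins a dead variable $v$ to a dead check $c$. Then either deleting this edge, or deleting both $v$ and $c$, leaves the words unchanged apart from the omission of zero coordinates. In particular, it preserves $r$, $\rho$ and $\delta$.
\end{lem}
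\begin{proof}
Since $v$ is dead, there is a vector $\lambda$ such that $\lambda\T Mx=x_v$ for all $x$. If $\lambda_c=0$, then deleting the edge adds a combination of other rows to row $c$, so it preserves $K$. If $\lambda_c=1$, delete $v$ and $c$. A solution of the smaller system, extended by $x_v=0$, satisfies every check other than $c$. It also satisfies $c$, because $(Mx)_c=\lambda\T Mx=0$. So $K$ is again preserved.

In both cases the elements of $K^*$ vanish at $c$ and remain words, and \eqref{eq:index} shows that there are no new ones. Dead vertices can be added to a cover without changing its rank, so $\rho$ is preserved as well.
\end{proof}

\section{Lower bounds for Tanner graphs}
This section is devoted to the following inequality.

\begin{thm}\label{thm:tanner}
Let $(H_n)$ be a sequence of Tanner graphs, indexed by an infinite set of integers $n$. Suppose that $H_n$ has $O(n)$ vertices and edges, and that $\delta(H_n)/\log n\to\infty$. Then
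\[
  e(H_n)\ \ge\ 2\,r(H_n)+\tfrac23\,\rho(H_n)-o(n).
\]
\end{thm}

We argue by means of a minimal counterexample. Put
\[
  D(H)=2r(H)+\tfrac23\rho(H)-e(H),\qquad
  \|H\|=\#\text{edges}+\#\text{vertices}+\#\text{live vertices}.
\]
Suppose that the theorem fails. After passing to a subsequence, there is a $\theta>0$ and a sequence that satisfies the hypotheses and has $\liminf D(H_n)/n\ge\theta$. Fix $\theta$, and call every such sequence a \emph{counterexample}. Let $\sigma$ be the infimum of $\liminf\|H_n\|/n$ over all counterexamples. A counterexample is \emph{minimal} if $\|H_n\|/n\to\sigma$.

Minimal counterexamples exist. Indeed, for $j=1,2,\dots$ we can choose a term $H$ of some counterexample, with index $n_j>n_{j-1}$, such that
\[
  \|H\|\le(\sigma+1/j)n_j,\qquad D(H)\ge(\theta-1/j)n_j,\qquad \delta(H)\ge j\log n_j,
\]
and these terms form one. Subsequences of minimal counterexamples are minimal. From now on we omit the index $n$, and ``$\Omega(n)$'' means at least $\varepsilon n$ along a subsequence, for a fixed $\varepsilon>0$.

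Call a sequence $H'$ a \emph{reduction} of $H$ if
\[
  \|H'\|\le\|H\|,\qquad \delta(H')/\log n\to\infty,\qquad D(H')\ge D(H)-o(n).
\]
A reduction of a minimal counterexample is again a minimal counterexample. In particular, \emph{no reduction of a minimal counterexample lowers $\|H\|$ by $\Omega(n)$}. This is the contradiction that we will reach repeatedly.

Two observations will serve to verify the condition on $D$. By Lemma~\ref{lem:delete}, deleting a free set $S$ lowers $2r+\frac23\rho$ by at most $\frac83|S|$. In particular, deleting a free set of size $o(n)$ is a reduction. Also, by the definition of $e$,
\begin{equation}\label{eq:saving}
  e(H)-e(H')\ge\chi(H)-\chi(H')-o(n)\quad\text{if $H'$ has $o(n)$ tree components.}
\end{equation}
To \emph{kill} a set of vertices means to delete a maximal free subset of it, after which its remaining vertices are dead.

\begin{lem}\label{lem:minimal}
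Every minimal counterexample $H$ has the following properties.
\begin{enumerate}
\item[(a)] Any set of $\Omega(n)$ live vertices contains a free set of size $\Omega(n)$.
\item[(b)] Only $o(n)$ vertices have degree at most $2$.
\item[(c)] Only $o(n)$ edges join two dead vertices.
\item[(d)] Only $o(n)$ live vertices have degree at least $4$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) If the set had rank $o(n)$, killing it would be a reduction that lowers the number of live vertices by $\Omega(n)$.

(b) By duality, suppose that $\Omega(n)$ checks have degree at most $2$. Let $\Delta=\sqrt{\delta(H)/\log n}$; this is finite because $D(H)>0$ forces $r(H)>0$. Only $O(n/\Delta)=o(n)$ vertices have degree greater than $\Delta$. After killing them, we may assume that all live vertices have degree at most $\Delta$.

No check has degree $0$, since it would be a word of weight $1$. Form an auxiliary graph on the variables and one extra vertex $*$. A check of degree $2$ gives an edge between its two neighbours, and a check of degree $1$ gives an edge from its neighbour to $*$. Discard the isolated vertices. Each cycle of this graph is the support of a word in $K^*$, so its girth is at least $\delta(H)$. By Lemma~\ref{lem:moore}, its average degree is less than $3$ for large $n$. It therefore has $\Omega(n)$ vertices, and a spanning forest with $\Omega(n)$ edges.

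Root each tree of the forest, choosing $*$ as the root of the tree that contains it. For an edge $c$ of the forest, let $a(c)$ be the endpoint farther from the root. Split the edges into two classes according to the parity of the depth of $a(c)$, and let $P$ be the larger class. Then Lemma~\ref{lem:pivot} applies to $P$. It does not lower $D$, and $\delta(H)/((\Delta+1)\log n)\to\infty$. We obtain a reduction that removes $\Omega(n)$ vertices, a contradiction.

(c) Applying Lemma~\ref{lem:dead} until no such edge is left is a reduction.

(d) Otherwise, by (a) and duality, there is a free set $S$ of $\Omega(n)$ variables of degree at least $4$. Deleting $S$ lowers $\chi$ by at least $3|S|$. The remaining variables keep their degrees, so $H-S$ has $o(n)$ tree components by (b) and Lemma~\ref{lem:trees}. By \eqref{eq:saving} and the inequality $3>\frac83$, the deletion is a reduction, a contradiction.
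\end{proof}

Deleting a live variable of degree $3$ lowers $\chi$ by only $2$, which is too little. The constant in the theorem comes from the following configuration, in which three deletions lower $\chi$ by $8$.

\begin{defn}
A \emph{fork} is a pair of live checks of degree $3$ with a common neighbour, such that all neighbours of the two checks have degree $3$ and together have rank $3$. A \emph{dual fork} is defined in the same way, with variables and checks exchanged.
\end{defn}

Let the two checks of a fork have neighbours $a,u,v$ and $a,u',v'$. By \eqref{eq:sum}, $\varphi_v=\varphi_a+\varphi_u$ and $\varphi_{v'}=\varphi_a+\varphi_{u'}$. Hence $\{a,u,u'\}$ is free, and the five variables are live and distinct.

\begin{lem}\label{lem:forks}
There is a minimal counterexample in which every live vertex has degree at most $3$, and which has no fork and no dual fork.
\end{lem}
\begin{proof}
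Start with any minimal counterexample, and kill the live vertices of degree at least $4$. By Lemma~\ref{lem:minimal}(d), this is a reduction. Call the result $H$.

Choose a maximal family of forks whose three-dimensional spans are linearly independent, and let $t$ be its size. These forks have disjoint sets of variables. The variables $a,u,u'$ of all the forks form a free set $S$ of size $3t$. In $H-S$, the two checks of each fork have degree $1$, with neighbours $v$ and $v'$. Apply Lemma~\ref{lem:pivot} to these $2t$ checks, and call the result $H'$.

In total we have removed $15t$ edges and $7t$ vertices, so $\chi$ has fallen by $8t$. The quantity $2r+\frac23\rho$ has fallen by at most $\frac83\cdot3t=8t$, and $\delta(H')\ge\delta(H)/4$. The remaining variables keep their degrees, so $H'$ has $o(n)$ tree components by Lemmas~\ref{lem:trees} and~\ref{lem:minimal}(b). Thus $H'$ is a reduction of $H$, and $t=o(n)$.

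It follows that $H-S$ is also a reduction of $H$. A live vertex of degree $3$ in $H-S$ has the same neighbours in $H$. So a fork of $H-S$ would be a fork of $H$ whose span is independent of the span of $S$, contrary to maximality. Hence $H-S$ has no fork.

Now remove the dual forks in the same way. This deletes a free set of checks and leaves the forms of the variables unchanged, so it creates no fork.
\end{proof}

Fix a counterexample $H$ as in Lemma~\ref{lem:forks}. Its \emph{core} is the subgraph formed by the edges that join two live vertices. The core has maximum degree at most $3$, and by \eqref{eq:sum} it has minimum degree at least $2$. Consider a vertex of the core that has degree $3$ in $H$. We call it \emph{full} if all three of its edges are in the core, and \emph{tapped} if one of them leads to a dead vertex. Two distinct such vertices are \emph{mates} if they have the same form.

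\begin{lem}\label{lem:core}
The core has only $o(n)$ pairs of parallel edges and only $o(n)$ cycles of length $4$. Moreover, only $o(n)$ tapped vertices have a mate.
\end{lem}
\begin{proof}
\emph{Parallel edges.} Suppose that there are $\Omega(n)$ pairs. Since the core has bounded degree, we can choose $t=\Omega(n)$ pairs with distinct endpoints. Delete these $2t$ edges. The matrix does not change, $\chi$ falls by $2t$, and $\rho$ falls by at most $t$. Every new component contains a live vertex, and $H$ has $o(n)$ tree components by Lemma~\ref{lem:minimal}(b). So \eqref{eq:saving} applies and we have a reduction, a contradiction.

\emph{Cycles of length $4$.} Suppose that there are $\Omega(n)$ of them. By the first part and Lemma~\ref{lem:minimal}(b), we can choose $t=\Omega(n)$ disjoint ones in which both checks have exactly three distinct neighbours. In such a cycle, let the checks $c$ and $c'$ have neighbours $u,v,w$ and $u,v,w'$. Here $w\ne w'$, since there is no word of weight $2$. Replace the edges $c'u$ and $c'v$ by an edge $c'w$, which adds row $c$ to row $c'$.

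This preserves $K$ and changes $K^*$ by the substitution $\lambda_c\mapsto\lambda_c+\lambda_{c'}$. After doing this for all $t$ cycles, $r$ is unchanged, $\delta$ is at worst halved, and no dead vertex has become live. Adding the checks $c'$ to a vertex cover of the new graph gives a vertex cover of $H$, whose rank is larger by at most $t$. So $\rho$ falls by at most $t$, while $\chi$ falls by $t$. Every new component contains one of the live vertices $u$, $v$, $c'$. Again \eqref{eq:saving} gives a reduction, a contradiction.

\emph{Mates.} By duality and Lemma~\ref{lem:minimal}(a), suppose that there is a free set of $\Omega(n)$ tapped variables $v_i$ with mates $u_i$. All these variables are distinct. Let $F_i$ be the set of edges from $u_i$ or $v_i$ to dead checks, so that $1\le|F_i|\le2$.

We first thin out the pairs. Discard $i$ if $F_i$ meets a check of degree at most $2$, or if two edges of $F_i$ meet the same check of degree $3$. In the second case the third neighbour of that check is dead, by \eqref{eq:sum}. Hence only $o(n)$ indices are discarded, by Lemma~\ref{lem:minimal}(b) and (c). Among the remaining indices, choose a maximal set $J$ such that every dead check of degree at least $3$ has at least two edges outside $F=\bigcup_{i\in J}F_i$.

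If a remaining index $i$ is not in $J$, then $F_i$ meets a dead check, of some degree $k\ge3$, that has at least $\max(1,k-3)\ge k/4$ edges in $F$. Such checks have total degree at most $4|F|\le8|J|$. So at most $8|J|$ remaining indices lie outside $J$, and $|J|=\Omega(n)$.

Delete the free set $S=\{u_i:i\in J\}$. Each $v_i$ with $i\in J$ is now dead. Apply Lemma~\ref{lem:dead} in turn to the edges of $F$ at these variables, skipping any that have already disappeared. The result $H'$ has $\delta(H')\ge\delta(H)$, and $2r+\frac23\rho$ has fallen by at most $\frac83|J|$. Moreover, $H'$ is a subgraph of the graph $G$ obtained from $H$ by deleting $S$ and $F$, and $\chi(G)=\chi(H)-3|J|$.

It remains to count the tree components of $G$. Suppose that one of them contains a check that is live in $H$. Restrict a word of $H$ through this check to the component. Since $G$ and $H-S$ have the same edges at live checks, the restriction is a word of $H-S$. So the component has at least $\delta(H)$ vertices.

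Any other tree component contains a variable or a dead check of degree at most $1$ in $G$. By the choice of $J$, and since a variable outside $S$ loses at most one edge, this vertex has degree at most $2$ in $H$. Altogether, $G$ has $o(n)$ tree components. Hence $e(H')\le e(G)\le e(H)-3|J|+o(n)$, and $H'$ is a reduction, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tanner}]
Call a vertex of the core \emph{exceptional} if it has degree $2$ in $H$, lies on a pair of parallel edges or a cycle of length $4$ in the core, or is tapped and has a mate. Call it \emph{regular} if its distance in the core from every exceptional vertex is greater than $4$. By Lemmas~\ref{lem:minimal}(b) and~\ref{lem:core}, all but $o(n)$ vertices of the core are regular. The absence of forks has the following consequence.

\begin{itemize}
\item[$(*)$] Let $c$ and $c'$ be distinct full vertices with a common neighbour $a$, and suppose that neither they nor their neighbours are exceptional. Then the neighbours of $c$ and the neighbours of $c'$ span the same plane, and all these neighbours other than $a$ are full.
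\end{itemize}

Indeed, $c$ and $c'$ have five distinct neighbours in total. By \eqref{eq:sum}, the forms of the neighbours of $c$ are the three nonzero elements of a plane, and the same holds for $c'$. The planes coincide, since otherwise $c$ and $c'$ would be a fork or a dual fork. So each of the four neighbours other than $a$ has a mate. As it is not exceptional, it is full.

We claim that every regular vertex is full. Suppose that $c$ is regular and tapped. Its two live neighbours $u$ and $u'$ are mates by \eqref{eq:sum}, so they are full. We now apply $(*)$ three times, staying within distance $4$ of $c$.
\begin{enumerate}
\item The vertices $u$ and $u'$ share the neighbour $c$. So the other two neighbours $c_1$ and $c_2$ of $u$ are full.
\item The vertices $c_1$ and $c_2$ share the neighbour $u$. So any neighbour $w\ne u$ of $c_1$ is full.
\item The vertices $u$ and $w$ share the neighbour $c_1$. So $c$, being another neighbour of $u$, is full.
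\end{enumerate}
This contradiction proves the claim.

Consider the components of the subgraph induced by the regular vertices. By $(*)$, the neighbours of all checks in one component span the same plane. The variables of each component therefore have rank at most $2$. Only $o(n)$ components are adjacent to a core vertex that is not regular. Any other component consists of full vertices and is an entire component of $H$, so it has at least $\delta(H)$ vertices. Hence there are $o(n)$ components in all, and the variables of the core have rank $o(n)$. Together with the dead vertices, they form a vertex cover of $H$. Thus $\rho(H)=o(n)$.

Since $\liminf D(H)/n\ge\theta$, it follows that $r(H)=\Omega(n)$. By duality and Lemma~\ref{lem:minimal}(b), there is a free set $S$ of $\Omega(n)$ variables of degree $3$. As in the proof of Lemma~\ref{lem:minimal}(d), deleting $S$ lowers $e$ by at least $2|S|-o(n)$. It lowers $r$ by $|S|$, and it lowers $\rho$ by at most $\rho(H)=o(n)$. This is a reduction that removes $\Omega(n)$ vertices, which is the final contradiction.
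\end{proof}

\section{Asymptotically hard instances}
Returning to circuits, we first obtain a criterion that depends only on the two kernels of $A+I$.

\begin{thm}\label{thm:criterion}
Let $A_n\in\bbF_2^{n\times n}$ be a family of matrices with $\rank(A_n+I)=o(n)$. Suppose that every nonzero vector in $\ker(A_n+I)$ or $\ker(A_n+I)\T$ has weight at least $k_n$, where $k_n/\log n\to\infty$. Then
\[
  \additive(A_n)\ge\tfrac{14}{3}\,n-o(n).
\]
\end{thm}
\begin{proof}
It suffices to consider the $n$ with $\additive(A_n)\le5n$. Apply Proposition~\ref{prop:close} to optimal circuits. The resulting graphs satisfy the hypotheses of Theorem~\ref{thm:tanner}, and so
\[
  \additive(A_n)\ge e(H_n)-o(n)\ge 2\cdot2n+\tfrac23n-o(n).\qedhere
\]
\end{proof}

As in \cite{Jorgensen}, a family is \emph{explicit} if the entries of its $n\times n$ member can be computed deterministically in time polynomial in $n$. We take the BCH matrix used in \cite{Sergeev,Jorgensen,GY}. For large $n$, let $p=\lceil\log_2(n+1)\rceil$ and $t=\lceil\sqrt n\rceil$. For each of $n$ distinct nonzero elements $\alpha\in\bbF_{2^p}$, write the row $(\alpha,\alpha^2,\dots,\alpha^t)$ in a basis over $\bbF_2$. Any $t$ of these rows are linearly independent, by the Vandermonde determinant.

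Keep a maximal linearly independent set of columns, and call the resulting matrix $U\in\bbF_2^{n\times m}$. Then $t\le m\le pt$, the map $U$ is injective, and every nonzero vector in $\ker U\T$ has weight greater than $t$.

\begin{thm}\label{thm:main}
There is an explicit family of matrices $A_n\in\GLn$, defined for all sufficiently large $n$, such that
\[
  d(A_n)\ge\additive(A_n)\ge\tfrac{14}{3}\,n-o(n).
\]
\end{thm}
\begin{proof}
We first find an invertible $m\times m$ matrix $W$ for which $W+U\T U$ is invertible. Its existence is a case of Zelinsky's theorem \cite{Zelinsky}, and here is a construction. By Gaussian elimination, write $U\T U=PEQ$ with $P$ and $Q$ invertible and $E$ diagonal. If $E=0$, let $N=I$. If $E=I$, let $N$ be the companion matrix of $X^m+X+1$, which has no root in $\bbF_2$. Otherwise let $N$ be the permutation matrix of an $m$-cycle, so that $\det(N+E)=1+\det E=1$. In every case $N$ and $N+E$ are invertible, and we take $W=PNQ$.

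Now put
\[
  A_n=I+UW^{-1}U\T .
\]
Then $\det A_n=\det(I+W^{-1}U\T U)=1$, so $A_n$ is invertible. The matrix $A_n+I$ has rank $m=O(\sqrt n\log n)$. Since $U$ is injective, both $A_n+I$ and its transpose have kernel $\ker U\T$. Theorem~\ref{thm:criterion} gives the bound. The field has $O(n)$ elements, so it can be constructed by exhaustive search, and every step takes time polynomial in $n$.
\end{proof}

\begin{rem}
The bound also holds for the families of \cite{Jorgensen,GY}. After a permutation of columns and the removal of $o(n)$ rows and columns, each of their matrices takes the form $\begin{psmallmatrix}I&U\\U\T&I\end{psmallmatrix}$, where $U$ is a BCH matrix with independent columns. Adding the identity gives a symmetric matrix of rank $o(n)$ with kernel $\ker U\T\oplus0$, so Theorem~\ref{thm:criterion} applies. Passing to a submatrix raises $\additive$ by at most $1$, by \cite[Lem.~3.1]{Jorgensen}.
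\end{rem}

\section{An explicit hard instance}
The proof of Theorem~\ref{thm:tanner} gives no rate for its error term, so it cannot produce a single matrix with $d(A)>3(n-1)$. For that purpose a direct count is enough. It follows Sergeev's approach of bounding additive complexity through the independence of rows \cite{Sergeev}.

Fix a basis of $\bbF_{256}$ over $\bbF_2$. Let $B\in\bbF_2^{255\times17}$ have the rows $(1,\alpha,\alpha^3)$, where $\alpha$ runs through the nonzero elements of $\bbF_{256}$.

Any five rows of $B$ are linearly independent. Indeed, a set of at most five rows with sum zero has even size, and it satisfies $\sum\alpha=\sum\alpha^3=0$. Squaring gives $\sum\alpha^2=\sum\alpha^4=0$, so the set is empty by the Vandermonde determinant. Also, each row has weight at least $3$. No column is zero, since the $85$ nonzero cubes span a subfield, which must be all of $\bbF_{256}$.

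\begin{lem}\label{lem:small}
We have $\additive(B)\ge305$, and hence $\additive(B\T)\ge543$.
\end{lem}
\begin{proof}
In a circuit for $B$, the outputs are $255$ distinct gates. Let $X$ consist of the $17$ inputs and the other gates. If the circuit has at most $304$ gates, then $|X|\le66$.

Each output gives a relation between itself and its two operands. Suppose that all elements of $X$ cancel in a nonempty sum of these relations. The result is a dependency among the outputs, and it is nontrivial because the last of the gates involved occurs only once. It must therefore involve at least six outputs.

It follows that every output has an operand in $X$. The outputs with both operands in $X$ form the edges of a simple graph $\Gamma$ on $X$ with girth at least $6$. Each of the other outputs marks one vertex of $\Gamma$. No vertex is marked twice, as this would give a dependency among at most four outputs. No two marked vertices are adjacent, as this would give a dependency among at most five. If $J$ is the set of marked vertices, then $|E(\Gamma)|+|J|=255$.

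Add isolated vertices until $\Gamma$ has $66$ vertices. By Lemma~\ref{lem:moore}, its average degree $k$ satisfies $k<2$ or $2(k^2-k+1)\le66$. Thus $k<6.18$ and $|E(\Gamma)|\le203$. So $|J|\ge52$, and at most $14$ vertices are unmarked.

Each edge between unmarked vertices, and each path of length two through a marked vertex, determines a pair of unmarked vertices. These pairs are distinct because of the girth. Since $\binom j2\ge j-1$ for every degree $j$, we get $|E(\Gamma)|-|J|\le\binom{14}2=91$. Hence $255\le2\cdot66+91=223$, a contradiction. The bound for $B\T$ follows from Lemma~\ref{lem:transpose}.
\end{proof}

\begin{prop}\label{prop:instance}
Let $A$ be the matrix of the map $(x,z)\mapsto(y,w)$ on $\bbF_2^{255}\oplus\bbF_2^{17}$ given by
\[
  y_i=x_i+z_1\quad(1\le i\le255),\qquad w=z+B\T y .
\]
Then $A\in\mathrm{GL}_{272}(\bbF_2)$, and $d(A)\ge814>3(272-1)=813$.
\end{prop}
\begin{proof}
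From $(y,w)$ we recover first $z$ and then $x$, so $A$ is invertible. Take an optimal additive circuit for $A$, and set $z_2,\dots,z_{17}$ to zero, one at a time. When $z_j$ is reached, the output $w_j$ depends on both $z_j$ and $x$, so $z_j$ is an operand of some gate. Gates with a zero operand can be removed, and no output becomes zero. This removes at least $16$ gates.

The outputs $x_i+z_1$ are $255$ distinct gates of the remaining circuit. Set $z_1$ to zero. These gates now repeat the inputs $x_i$ and can be removed, along with any gates that have a zero operand. What is left computes $B\T$. By Lemma~\ref{lem:small},
\[
  d(A)\ge\additive(A)\ge16+255+543=814.\qedhere
\]
\end{proof}

\begin{rem}
Theorem~\ref{thm:main} and Proposition~\ref{prop:instance} bound additive complexity. They therefore remain true if swaps are free, if ancillas are available, or if every invertible linear map on two coordinates counts as one gate. See \cite{Jorgensen,GY,Pavlogiannis} for these comparisons of models.
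\end{rem}

Our bound for invertible matrices is still below Sergeev's bound $5n-o(n)$ for singular ones. The only step that limits the constant is the removal of forks, since all the other reductions would allow the coefficient $1$ in place of $\frac23$ in Theorem~\ref{thm:tanner}. A chain of $\ell$ checks of degree $3$ whose neighbours have degree $3$ and rank $\ell+1$ lowers $\chi$ by $3\ell+2$, which corresponds to the constant $5-1/(\ell+1)$. Our argument forces such chains only for $\ell=2$. Whether the matrices of Theorem~\ref{thm:main} need $5n-o(n)$ gates remains open.

\end{document}
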